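\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\CC{\mathbb C}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\BB{\mathcal B}
\def\gg{\mathfrak g}
\def\hh{\mathfrak h}
\def\dd{\mathfrak d}
\def\kk{\mathfrak k}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\ad{\operatorname{ad}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Isolation and the Dixmier-Moeglin equivalence]{Isolation and the Dixmier-Moeglin equivalence:\\ Lie algebroids and abelian extensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16D60, 16T05, 16S32, 12H05}
\keywords{Dixmier-Moeglin equivalence, Hopf algebras, Lie algebroids, isolated types}

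\begin{abstract}
Let $A$ be a complex algebra generated over an affine commutative algebra $R$ by a Lie algebroid and a nilpotent group of units.
It is shown that $A$ satisfies the Dixmier-Moeglin equivalence as soon as the induced dynamics on $\Spec R$ satisfies an isolation condition, and that for enveloping algebras of Lie algebroids this condition is also necessary.
As an application, the conjecture of Bell and Leung, that affine noetherian Hopf algebras of finite Gelfand-Kirillov dimension satisfy the equivalence, is proved for all commutative-by-cocommutative Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a complex variety $X$, a vector space $\LL$ of vector fields on $X$, and a group $N$ that acts on $X$ and normalises $\LL$.
Call an irreducible closed $Y\subseteq X$ {\em periodic} if $\LL$ is tangent to $Y$ and $Y$ has finitely many $N$-translates.
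Call it {\em rational} if, in addition, every rational function on $Y$ that is killed by $\LL$ and fixed by a finite index subgroup of $N$ is constant.
This paper is about the following condition.
\begin{itemize}
\item[($\dagger$)]
If $Y\subseteq X$ is periodic and rational, then the proper periodic subvarieties of $Y$ are not Zariski dense in $Y$.
\end{itemize}
For a single vector field and trivial $N$, this is the differential Dixmier-Moeglin equivalence of~\cite{BLM}.
In the language of differentially closed fields, it asks that every type over $\CC$ on the $D$-variety $X$ that is weakly orthogonal to the constants be isolated.
It can fail~\cite{BLLM}, and Le\'on S\'anchez and Moosa~\cite[Theorem~4.5]{LSM} showed that any failure is due to a Manin kernel or to a nonisolated trivial minimal type.

The interest of~($\dagger$) lies in noncommutative algebra.
A prime $P$ of a noetherian algebra $A$ is {\em rational} if the Goldie quotient ring $Q(A/P)$ has centre $\CC$.
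It is {\em locally closed} if it is not the intersection of the primes strictly containing it.
One says that $A$ satisfies the {\em Dixmier-Moeglin equivalence} if its primitive, rational and locally closed primes coincide.
Dixmier~\cite{Dix} and Moeglin~\cite{Moe} proved this for enveloping algebras of finite dimensional Lie algebras, while in~\cite{BLLM} failures of~($\dagger$) were turned into counterexamples of finite Gelfand-Kirillov (GK) dimension.
We show that in a large class of algebras nothing else can go wrong.

Say that $A$ is of {\em differential type} if it is given with
\begin{itemize}
\item
an affine commutative subalgebra $R$,
\item
a finitely generated left $R$-submodule $L\supseteq R$ with $[L,R]\subseteq R$ and $[L,L]\subseteq L$,
\item
a subgroup $N\leq A^\times$ normalising $R$ and $L$, with $N/(N\cap R^\times)$ finitely generated and nilpotent,
\end{itemize}
such that $L$ and $N$ generate $A$.
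Examples are the enveloping algebras of finitely generated Lie algebroids (Lie-Rinehart algebras) over $R$, rings of twisted differential operators on smooth affine varieties, and crossed products of $R$ by finite dimensional Lie algebras or by finitely generated nilpotent groups.
The class is closed under quotients.
Commutators with $L$ and conjugation by $N$ give vector fields and automorphisms of $X=(\Spec R)_{\mathrm{red}}$, so it makes sense to ask whether~($\dagger$) holds.

Our first theorem extends that of Dixmier and Moeglin from Lie algebras to Lie algebroids:
{\em An algebra of differential type for which}~($\dagger$) {\em holds satisfies the Dixmier-Moeglin equivalence. The converse is true whenever $R$ is an $A$-module extending the regular $R$-module, and so for enveloping algebras of Lie algebroids.}
See Theorem~\ref{main} and Proposition~\ref{nec}.

The application we have in view is the conjecture of Bell and Leung~\cite[Conjecture~1.3]{BL} that every affine noetherian complex Hopf algebra of finite GK dimension satisfies the equivalence.
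They proved it for cocommutative Hopf algebras.
It is also known for certain Hopf Ore extensions of commutative Hopf algebras~\cite{BLM}, for many quantum groups~\cite{BG}, and for the Drinfeld double of the Jordan plane~\cite{BS}.
See~\cite{AHV} for the present state of the pointed case.
Our second theorem is:
{\em The Bell-Leung conjecture holds for every Hopf algebra that has a commutative normal Hopf subalgebra with cocommutative quotient.}
This is Theorem~\ref{hopf}.
Such Hopf algebras are called {\em abelian extensions}.
They include the cocommutative ones, the double of the Jordan plane, and all bicrossproducts of a coordinate ring with an enveloping algebra.
The action on the commutative subalgebra need not be locally finite, so the available results on rational group actions do not apply directly.
We do not prove the conjecture in general.

Several ideas are borrowed.
Reducing an ideal to a stabiliser along a commutative subalgebra goes back to Mackey and is central in~\cite{Moe}.
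The treatment of the nilpotent group, and the appeal to theorems of Lorenz, follow~\cite{BL}.
Proving~($\dagger$) by a tower of linear fibrations is a form of the compound isotriviality of~\cite{BLM, LLS}, and the map to a Grassmannian in $\S$\ref{secthom} is modelled on that of Drinfeld~\cite{Dr}.

Algebras are over $\CC$, and varieties are reduced and quasi-projective but possibly reducible.
{\em Invariant} means stable under the derivations and automorphisms at hand.
A proper invariant ideal is {\em invariantly prime} if, whenever it contains a product of two invariant ideals, it contains one of them.
For noetherian ring theory we refer to~\cite{GW}.
The following will be used without comment.
\begin{enumerate}
\item
In a noetherian algebra of countable dimension, locally closed primes are primitive and primitive ideals are rational~\cite[II.7.15--16]{BG}.
So only the implication from rational to locally closed is at issue.
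\item
In a prime noetherian ring $A$, an Ore set not containing $0$ consists of regular elements.
Every bimodule map from a nonzero ideal to $A$ is multiplication by a central element of $Q(A)$.
\item
The zero set of an invariant ideal of $R$ is a finite union of periodic subvarieties.
The invariantly prime ideals of $R$ are the ideals $I_Y$ of the sets $\bigcup_{u\in N}uY$ with $Y$ periodic.
Such a $Y$ is rational if and only if the invariant elements of $Q(R/I_Y)$ are scalars.
\item
Condition~($\dagger$) is unchanged when $N$ is replaced by a finite index subgroup or $\LL$ by the module it generates.
It passes to invariant locally closed subvarieties.
\end{enumerate}
Point~(3) holds because, in characteristic zero, a derivation preserving an ideal preserves its minimal primes, and because a function with finite orbit is algebraic over the invariant functions.
Point~(4) is immediate from the definitions.

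\bigskip
\section{Necessity of~($\dagger$)}

\noindent
In this section and the next, $A$ is of differential type and $A_1$ is the subalgebra generated by $L$.
We let $L$ act on $A$ by commutators and $N$ by conjugation.
Fix normal subgroups
$$N\cap R^\times=N_0\leq N_1\leq\dots\leq N_r=N$$
with each $N_{i+1}/N_i$ cyclic and central in $N/N_i$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)]
$A_1$ and $A$ are noetherian of countable dimension.
\item[(b)]
Every $N$-stable multiplicative subset of $R$ is Ore in $A_1$ and in $A$.
\item[(c)]
If $J$ is an invariant ideal of an invariant subalgebra $B$, then $JA=AJ$.
Hence $P\cap B$ is invariantly prime for each prime $P$ of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
The filtration $R\subseteq L\subseteq L^2\subseteq\cdots$ of $A_1$ has an affine commutative associated graded algebra.
Adjoining $N_1,\dots,N_r$ in turn, we reach $A$ by finitely many quotients of skew Laurent extensions.
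This gives~(a).

If $c\in R$ then $\ad c$ is locally nilpotent on $A_1$.
So for $a\in A_1$ and large $m$ we have $c^ma\in A_1c$ and $ac^m\in cA_1$.
Applying this to the conjugates of $c$, and using $A=\sum_{u\in N}A_1u=\sum_{u\in N}uA_1$, we get~(b).

For~(c), note that $\xi J+J=J\xi+J$ for $\xi\in L$ and $uJ=Ju$ for $u\in N$.
\end{proof}

\begin{proposition}\label{nec}
Suppose the action of $R$ on itself by multiplication extends to an action of $A$.
If $A$ satisfies the Dixmier-Moeglin equivalence then~{\em ($\dagger$)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(c), invariant ideals of $R$ are $A$-submodules.
For $Y$ periodic, let $P_Y$ be the annihilator of $R/I_Y$, so that $P_Y\cap R=I_Y$.
Inverting the regular elements of $R/I_Y$ embeds $A/P_Y$ in a noetherian ring $A'$ that acts faithfully on $K=Q(R/I_Y)$.
For $z\in K$, $\xi\in L$ and $u\in N$ we have
$$\xi\cdot z=[\xi,z]+z(\xi\cdot1),\qquad u\cdot z=(uzu^{-1})(u\cdot1),$$
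and $u\cdot 1$ is a unit.
So the submodules of $K$ are its invariant ideals, and its endomorphisms are its invariant elements.
As $K$ is a product of fields permuted transitively by $N$, it is a simple module.
Thus $A'$ is primitive and $P_Y$ is prime.
The centre of $Q(A')=Q(A/P_Y)$ embeds in the endomorphism ring of $K$, by~\cite[Proposition~6]{Lor08}.
Hence $P_Y$ is rational if $Y$ is.

Suppose now that the proper periodic subvarieties $Z$ of $Y$ are dense in $Y$.
Then $R/I_Y$ embeds in $\prod_ZR/I_Z$, so $P_Y=\bigcap_ZP_Z$.
Each $P_Z$ strictly contains $P_Y$, and so $P_Y$ is not locally closed.
\end{proof}

\bigskip
\section{Sufficiency of~($\dagger$)}

\noindent
The plan is to show that every nonzero ideal of a rational quotient of $A$ meets a subalgebra that is a family of quotients of enveloping algebras over $X$.
Condition~($\dagger$) then lets us replace the family by one of its fibres.

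\medskip
\subsection{Passing to a fibre}
We need the following consequence of two theorems of Lorenz.

\begin{fact}\label{lorenz}
Let an affine algebraic group $S$ act rationally on a noetherian algebra $B$ that satisfies the Dixmier-Moeglin equivalence.
Suppose that $0$ is an $S$-prime ideal and that the $S$-invariant central elements of $Q(B)$ are scalars.
Then the nonzero $S$-prime ideals of $B$ have nonzero intersection.
\end{fact}

Indeed, by~\cite[Theorem~1]{Lor08} we have $0=\bigcap_{s\in S}sP$ for some rational prime $P$.
As $P$ is locally closed, \cite[Theorem~1]{Lor09} says that $0$ is locally closed among the $S$-primes.

Let $Z$ be a noetherian $\CC$-scheme with a family of vector fields and a family of automorphisms.
Call $Z$ {\em simple} if $\OO_Z$ has exactly two invariant ideals.
An {\em equivariant module} is a quasi-coherent sheaf with a lift of each vector field (an operator obeying the Leibniz rule) and of each automorphism (a semilinear bijection).
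No relations among the lifts are required.
It is {\em locally finite} if it is the union of its coherent invariant subsheaves.
An {\em equivariant algebra} is an algebra in the category of equivariant modules.

\begin{proposition}\label{fibre}
Suppose that $Z$ is simple, that it has a $\CC$-point $z$, and that its invariant global functions are scalars.
Let $\BB\neq 0$ be a locally finite equivariant algebra whose fibre $\BB_z$ at $z$ is an affine noetherian algebra satisfying the Dixmier-Moeglin equivalence.
Assume that
\begin{itemize}
\item[(i)]
a product of two nonzero invariant ideals of $\BB$ is nonzero, and
\item[(ii)]
every equivariant bimodule map from a nonzero invariant ideal to $\BB$ is multiplication by a scalar.
\end{itemize}
Then some nonzero invariant ideal of $\BB$ lies in every nonzero invariantly prime ideal.
\end{proposition}

\begin{proof}
The Fitting ideals of a coherent equivariant module $M$ are invariant.
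For automorphisms this is clear.
For a vector field $\xi$, the lift of $\xi$ identifies $M[\epsilon]$ with its pullback under the automorphism $1+\epsilon\xi$ of $Z[\epsilon]$, where $\epsilon^2=0$, and Fitting ideals commute with base change.
By simplicity, $M$ is locally free of constant rank.

So the coherent equivariant modules form a rigid abelian tensor category whose unit has endomorphism ring $\CC$, and the fibre at $z$ is an exact faithful tensor functor.
By Tannakian duality~\cite[Theorem~2.11]{DM}, this functor identifies the category with that of the finite dimensional representations of an affine group scheme $S$.
Passing to unions, it identifies locally finite equivariant modules with arbitrary representations.
In particular $S$ acts on the algebra $\BB_z$.
As $\BB_z$ is finitely generated, we may replace $S$ by an algebraic quotient.
Invariant ideals of $\BB$ correspond to $S$-stable ideals of $\BB_z$, compatibly with inclusions, products and bimodule maps.

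By~(i), $0$ is $S$-prime in $\BB_z$, and so $\BB_z$ is semiprime.
Let $c$ be an $S$-invariant central element of $Q(\BB_z)$.
Then $J=\{b\in\BB_z:cb\in\BB_z\}$ is an $S$-stable ideal containing a regular element, and $b\mapsto cb$ is an $S$-equivariant bimodule map $J\to\BB_z$.
By~(ii), $c$ is a scalar.
Now apply Fact~\ref{lorenz}.
\end{proof}

\medskip
\subsection{Two intersection lemmas}
The first is an adaptation of~\cite[Proposition~3.3]{BL}.

\begin{lemma}\label{meet1}
If $A$ is prime and $Q(A)$ has centre $\CC$, then every nonzero ideal of $A$ has nonzero intersection with $A_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(c), a product of nonzero $N$-stable ideals of $A_1$ is nonzero.
So $A_1$ is semiprime, and each of its nonzero $N$-stable ideals contains a regular element.
Thus $T_0:=Q(A_1)$ has no proper nonzero $N$-stable ideal.
The regular elements of $A_1$ form an $N$-stable Ore set in $A_1$, hence an Ore set in $A=\sum_uA_1u$.
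So $T_0\subseteq Q(A)$.
Let $T_i$ be the subring of $Q(A)$ generated by $T_0$ and $N_i$.
Then $T_r$ is the localisation of $A$ at this Ore set, and it suffices to prove that $T_r$ is simple.
We show by induction that no $T_i$ has a proper nonzero $N$-stable ideal.

Let $u$ generate $N_{i+1}$ modulo $N_i$, let $\sigma$ be conjugation by $u$, and set $D=T_i[t^{\pm1};\sigma]$.
Let $\pi:D\to T_{i+1}$ be the surjection with $\pi(t)=u$.
For $w\in N$ we have $wuw^{-1}=c_wu$ with $c_w\in N_i$.
So conjugation by $w$ lifts to an automorphism $\hat w$ of $D$ with $\hat w(t)=c_wt$.

Suppose $I$ is a proper nonzero $N$-stable ideal of $T_{i+1}$, and put $J=\pi^{-1}(I)$.
Let $n$ be least such that $J$ contains a nonzero element $a_0+a_1t+\dots+a_nt^n$.
The constant terms of such elements form, with $0$, a nonzero $N$-stable ideal of $T_i$.
By induction, $J$ contains some $y=1+a_1t+\dots+a_nt^n$.
For $a\in T_i$ and $w\in N$, the elements $ay-ya$ and $\hat w(y)-y$ of $J$ have no constant term, so they vanish by the choice of $n$.
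Hence $\pi(y)$ is central in $Q(A)$.
Being a scalar in a proper ideal, it is zero.
But $J=Dy$, as one sees by repeatedly cancelling the lowest term of an element of $J$ against a left multiple of $y$.
So $I=0$, a contradiction.
\end{proof}

Let $\kk=\{\xi\in L:[\xi,R]=0\}$ be the kernel of the anchor map, and let $B$ be the subalgebra it generates.
Then $\kk$ is a Lie algebra over $R$, finitely generated as a module, and $R$ is central in $B$.
By the Jacobi identity $[L,\kk]\subseteq\kk$, so $\kk$ and $B$ are invariant.

\begin{lemma}\label{meet2}
If $A$ is prime then every nonzero ideal $I$ of $A_1$ has nonzero intersection with $B$.
\end{lemma}

\begin{proof}
The ring $R$ is reduced, and its regular elements are regular in $A$.
Clearing denominators, it is enough to find a nonzero element of $KI\cap KB$, where $K=Q(R)$.
Idempotents of $K$ are killed by derivations, so they are central in $KA_1$.
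Multiplying by one of them, we may assume that $K$ is a field.

The functionals $\xi\mapsto[\xi,t]$, for $t\in R$, separate the points of the finite dimensional $K$-space $KL/K\kk$.
So there are $t_1,\dots,t_m\in R$, and $\partial_1,\dots,\partial_m\in KL$ forming a basis modulo $K\kk$, with $[\partial_i,t_j]=\delta_{ij}$.
Then $[\partial_i,\partial_j]\in K\kk$, and $KA_1$ is spanned over $KB$ by the ordered monomials $\partial^\alpha$.
For $b\in KB$ we have $[b\partial^\alpha,t_j]=\alpha_jb\partial^{\alpha-e_j}$.
Take a nonzero $\sum b_\alpha\partial^\alpha\in KI$, and choose $\alpha$ of greatest total degree with $b_\alpha\neq0$.
Taking $\alpha_j$ commutators with $t_j$, for each $j$, gives $\alpha!\,b_\alpha\in KI$.
\end{proof}

\medskip
\subsection{The theorem}

\begin{theorem}\label{main}
An algebra of differential type for which~{\em ($\dagger$)} holds satisfies the Dixmier-Moeglin equivalence.
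\end{theorem}

\begin{proof}
The hypotheses pass to quotients.
So we assume that $A$ is prime and $Q(A)$ has centre $\CC$, and we look for a nonzero element common to all nonzero primes.

The ideal $0$ of $R$ is invariantly prime.
So $R$ is reduced, and the components of $X$ are periodic and permuted transitively by $N$.
They are rational, because invariant elements of $Q(R)\subseteq Q(A)$ are central.
By~($\dagger$), some regular $f\in R$ vanishes on every periodic subvariety other than the components.
Every nonzero invariant ideal of $R$ therefore contains a power of $f$.

Let $\Sigma$ be the multiplicative set generated by the $N$-conjugates of $f$.
Then $Z=\Spec R_\Sigma$ is simple, and its invariant functions are scalars.
It has a $\CC$-point $z$ because $\Sigma$ is countable.
The localisation $B_\Sigma$ is an equivariant algebra on $Z$, and it is locally finite since it is the union of the finitely generated invariant submodules $R_\Sigma\kk^n$.
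Its fibre at $z$ is a quotient of the enveloping algebra of the finite dimensional Lie algebra $\kk_z$.
By~\cite{Dix, Moe}, this fibre satisfies the Dixmier-Moeglin equivalence.

We check the remaining hypotheses of Proposition~\ref{fibre}.
As in Lemma~\ref{basic}(c), every invariant ideal $J$ of $B_\Sigma$ satisfies $JA_\Sigma=A_\Sigma J$.
Since $A_\Sigma$ is prime, this gives~(i).
For~(ii), let $J\neq0$ and let $\phi:J\to B_\Sigma$ be an equivariant bimodule map.
Define
$$\Phi:JA_\Sigma\to A_\Sigma,\qquad\Phi\Big(\sum j_ia_i\Big)=\sum\phi(j_i)a_i.$$
If $\sum j_ia_i=0$, then for all $j\in J$ we have $j\sum\phi(j_i)a_i=\phi(j)\sum j_ia_i=0$, and so $\sum\phi(j_i)a_i=0$ by primeness.
Thus $\Phi$ is well defined.
It is right $A_\Sigma$-linear and left $R_\Sigma$-linear.
It commutes with left multiplication by $\xi\in L$ and by $u\in N$, by the equivariance of $\phi$ and the identities
$$\xi ja=[\xi,j]a+j\xi a,\qquad uja=(uju^{-1})ua.$$
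So $\Phi$ is a bimodule map.
Hence it is multiplication by a scalar, and so is $\phi$.

Proposition~\ref{fibre} now gives, after clearing denominators, a nonzero $e\in B$ that lies in every nonzero invariantly prime ideal of $B_\Sigma$.
Let $P$ be a nonzero prime of $A$.
If $P\cap R\neq0$ then $f\in P$, since $P\cap R$ is a radical invariant ideal.
Otherwise $PA_\Sigma$ is a prime of $A_\Sigma$ contracting to $P$.
Its intersection with $B_\Sigma$ is invariantly prime, and is nonzero by Lemmas~\ref{meet1} and~\ref{meet2}.
So $e\in P$.
In both cases $P$ contains $eAf$, which is nonzero.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(a)]
The enveloping algebra of a Lie-Rinehart algebra that is finitely generated as a module over an affine algebra $R$ satisfies the Dixmier-Moeglin equivalence if and only if the image of its anchor satisfies~{\em ($\dagger$)}.
\item[(b)]
Every algebra of differential type with $N$ trivial and $\dim R\leq2$ satisfies the Dixmier-Moeglin equivalence.
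\end{itemize}
\end{corollary}

\begin{proof}
The enveloping algebra acts on $R$, so~(a) follows from Theorem~\ref{main} and Proposition~\ref{nec}.
For~(b), let $Y$ be rational of positive dimension.
Its invariant points lie in the zero locus of $\LL$, which is a proper closed subset.
If $Y$ is a surface then it has only finitely many invariant curves, by the version of Jouanolou's theorem in~\cite[$\S$6]{BLLM}.
So~($\dagger$) holds.
\end{proof}

The examples of~\cite{BLLM} show that~(b) fails when $\dim R=3$.
If the image of the anchor is generated by one vector field, then~(a) and~\cite[Theorem~4.5]{LSM} trace every failure of the equivalence to a Manin kernel or a nonisolated trivial minimal type, whatever the kernel of the anchor may be.

\bigskip
\section{The case of a principal homogeneous space}
\label{secthom}

\noindent
We now establish~($\dagger$) in the situation that arises from Hopf algebras.
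Here $(X,\LL,N)$ is as at the start of the paper.

\begin{lemma}\label{algebraic}
If an affine algebraic group $M$ acts on $X$, with $\LL\subseteq\Lie M$ and $N\leq M$, then~{\em ($\dagger$)} holds.
\end{lemma}

\begin{proof}
Consider the closed subgroups of $M$ that contain a finite index subgroup of $N$ and whose Lie algebra contains $\LL$.
This family is closed under finite intersections.
So if $M_0$ is the identity component of a member of least dimension, then $M_0$ lies in every member, and is itself one.
The stabiliser of a periodic subvariety is a member, so $M_0$ preserves all periodic subvarieties.
If $Y$ is rational then $M_0$ has no nonconstant invariant rational function on $Y$.
By Rosenlicht's theorem it has a dense open orbit in $Y$, and the proper periodic subvarieties miss that orbit.
\end{proof}

\begin{lemma}\label{bundle}
Let $\pi:X\to X'$ be a principal bundle for an affine algebraic group $E$.
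Suppose that the vector fields in $\LL$ are $E$-invariant, that $N$ normalises the action of $E$, and that the resulting action of $N$ on $\OO(E)$ is locally finite.
If~{\em ($\dagger$)} holds for the induced vector fields and automorphisms on $X'$, then it holds on $X$.
\end{lemma}

\begin{proof}
By hypothesis, $\OO(E)$ is a union of finite dimensional $N$-stable subcoalgebras $V$.
The sections of $\pi_*\OO_X$ that the coaction of $\OO(E)$ sends into $\pi_*\OO_X\otimes V$ form an invariant subsheaf.
It is coherent, being locally $\OO_{X'}\otimes V$ in the \'etale topology.
So $\pi_*\OO_X$ is locally finite.

Let $Y\subseteq X$ be periodic and rational.
Shrinking $N$, we may assume that it stabilises $Y$.
The closure $Y'$ of $\pi(Y)$ is periodic and rational.
Removing from $Y'$ the closure of the union of its proper periodic subvarieties leaves a dense invariant open set $Z$.
It is simple, and its invariant functions are scalars.

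Let $\BB$ be the direct image on $Z$ of the structure sheaf of $Y\cap\pi^{-1}(Z)$.
It is a quotient of the restriction of $\pi_*\OO_X$ to $Z$, so it is locally finite.
Its fibres are affine commutative algebras, for which the Dixmier-Moeglin equivalence is trivial.
Condition~(i) of Proposition~\ref{fibre} holds because $Y$ is irreducible.
Condition~(ii) holds because such a map is multiplication by an invariant rational function on $Y$.
So there is a nonzero ideal of $\BB$ vanishing on every proper periodic subvariety of $Y$ that meets $\pi^{-1}(Z)$.
The remaining ones lie in the proper closed set $Y\setminus\pi^{-1}(Z)$.
\end{proof}

\begin{theorem}\label{homogeneous}
Let a connected affine algebraic group $G$ act simply transitively on $X$, and let $\gg$ be the Lie algebra of vector fields generating the action.
Suppose that $\LL$ and $\gg$ lie in a finite dimensional Lie algebra $\dd$ of vector fields.
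Suppose also that $N$ normalises $\dd$ and $G$, and acts unipotently on the character lattice of $G$.
Then~{\em ($\dagger$)} holds.
\end{theorem}

\begin{proof}
Identify $X$ with $G$ acting on itself by left translations, so that $\gg$ consists of the right invariant vector fields.
As $G$ is connected and $[\gg,\dd]\subseteq\dd$, the group $G$ acts rationally on $\dd$.
For $x\in G$, let $\dd_x$ be the subalgebra of those vector fields in $\dd$ that vanish at $x$.
Then $\dd=\gg\oplus\dd_x$, and $\Phi(x)=\dd_x$ defines a morphism from $G$ to a Grassmannian of $\dd$.
It is equivariant for $G$ and for $N$.
It identifies $G/E$ with a $G$-orbit in the Grassmannian, where $E$ is the stabiliser of $\dd_1$.

We first show that~($\dagger$) holds on $G/E$.
For $\xi\in\dd$, let $\xi^\sharp$ be the vector field on the Grassmannian induced by $\pm\ad\xi$, with the sign chosen so that $\Phi$ carries each $\eta\in\gg$ to $\eta^\sharp$.
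Given $x\in G$, write $\xi=\eta+\zeta$ with $\eta\in\gg$ and $\zeta\in\dd_x$.
Then $\zeta$ vanishes at $x$, and $\zeta^\sharp$ vanishes at $\Phi(x)$ because $\dd_x$ is a subalgebra.
So $\Phi$ carries $\xi$ to $\xi^\sharp$.
Lemma~\ref{algebraic}, with $M=\operatorname{GL}(\dd)$, gives~($\dagger$) on the Grassmannian and hence on $G/E$.

Next we claim that $e\in E$ if and only if right translation by $e$ fixes every element of $\dd$.
If it does, then $\dd_e=\dd_1$.
Conversely, let $e\in E$ and $x\in G$, so that $\dd_{xe}=\dd_x$.
Writing $\xi=\eta+\zeta$ as above, we see that $\xi$ agrees with the right invariant field $\eta$ at both $x$ and $xe$.
This proves the claim.

Each $\gamma\in N$ has the form $\gamma(x)=\alpha_\gamma(x)\gamma(1)$ with $\alpha_\gamma$ an automorphism of the group $G$.
So $\gamma(xe)=\gamma(x)\beta_\gamma(e)$, where $\beta_\gamma$ differs from $\alpha_\gamma$ by an inner automorphism.
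Since $\gamma$ normalises $\dd$, the claim shows that $\beta_\gamma(E)=E$.
Let $N$ act on $G$ through $\beta$, and let $G_0$ be the intersection of the kernels of the characters of $G$.
By unipotence there is an $N$-stable chain $G_0\leq G_1\leq\dots\leq G_s=G$ of closed normal subgroups with $N$ acting trivially on each $G_{i+1}/G_i$.
With $E_i=E\cap G_i$, we get a tower of principal bundles
$$G\longrightarrow G/E_0\longrightarrow\cdots\longrightarrow G/E_s=G/E$$
with structure groups $E_0$ and the $E_{i+1}/E_i$.
On the latter groups $N$ acts trivially.

By Lemma~\ref{bundle}, it remains to see that $N$ acts locally finitely on $\OO(E_0)$.
It is enough to do this for $\OO(G_0)$.
The group $G_0$ is connected with unipotent radical and semisimple reductive quotient, so it has finitely many simple modules of dimension at most any given $n$.
Let $\mathfrak a$ be the intersection of their annihilators in $U(\Lie G_0)$.
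Then $\mathfrak a^n$ has finite codimension and kills every $G_0$-module of dimension at most $n$.
As $\OO(G_0)$ embeds in the dual of $U(\Lie G_0)$, the matrix coefficients of all such modules span a finite dimensional space.
These spaces are stable under all automorphisms, and they exhaust $\OO(G_0)$.
\end{proof}

\bigskip
\section{The case of Hopf algebras}

\noindent
We can now prove the Bell-Leung conjecture for abelian extensions.

\begin{theorem}\label{hopf}
Let $H$ be an affine noetherian Hopf algebra of finite GK dimension.
Suppose that $H$ has a commutative normal Hopf subalgebra $R$ such that $\overline H=H/R^+H$ is cocommutative.
Then $H$ satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

The growth hypothesis is needed, as Lorenz's polycyclic group algebra~\cite{Lor77} shows.
We will find a subalgebra of finite index in $H$ that is of differential type, and verify~($\dagger$) for it by Theorem~\ref{homogeneous}.

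\medskip
\subsection{Finite gradings}
For free extensions of finite GK dimension, the next lemma is contained in a theorem of Letzter; see~\cite[Theorem~3.1]{BL}.
Ours need not be free, so we give a proof.

\begin{lemma}\label{finite}
Let $D=\bigoplus_{g\in F}D_g$ be strongly graded by a finite group $F$, with $C=D_1$ noetherian.
If the rational primes of $C$ are locally closed, then so are those of $D$.
\end{lemma}

\begin{proof}
Note that $D$ is a finitely generated $C$-module on both sides.
Replace $D$ by a prime quotient, and $C$ and the $D_g$ by their images.
The rule $I\mapsto D_gID_{g^{-1}}$ is an action of $F$ on the ideals of $C$ that respects products.
Stable ideals satisfy $ID=DI$, so a product of nonzero stable ideals is nonzero.
Hence $C$ is semiprime and its minimal primes form one orbit.

Regular elements of $C$ are regular in $D$.
Indeed, let $T$ be the set of elements of $D$ killed on the right by a regular element of $C$.
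It is a finitely generated left ideal and a right $C$-module.
So $TJ=0$ for an ideal $J$ of $C$ containing a regular element.
The intersection $J'$ of the translates of $J$ is nonzero and stable, and $TJ'D=0$.
Thus $T=0$, and the other side is symmetric.
So $Q(C)\subseteq Q(D)$.

Assume now that $Q(D)$ has centre $\CC$.
For $g\in F$, write $1=\sum a_ib_i$ with $a_i\in D_g$ and $b_i\in D_{g^{-1}}$.
For $z$ central in $Q(C)$, the element $z_g=\sum a_izb_i$ is characterised by $z_ga=az$ for all $a\in D_g$.
It commutes with $C$.
If $J$ is an ideal containing a regular element and $zJ\subseteq C$, then $z_gD_gJD_{g^{-1}}\subseteq C$, so $z_g\in Q(C)$.
We obtain an action of $F$ on the centre of $Q(C)$, whose fixed points are central in $Q(D)$.
That centre is therefore integral over $\CC$.
So the minimal primes of $C$ are rational, hence locally closed.
It follows that the intersection $I_0$ of the nonminimal primes of $C$ is nonzero.

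Let $P$ be a nonzero prime of $D$, and $x\in P$ a regular element.
As $D$ is a noetherian right $C$-module and $xD\cong D$, the submodule $xD$ is essential.
So $P\cap C\neq0$.
By the first paragraph applied to $D/P$, the ideal $P\cap C$ is the intersection of an orbit of primes, and these must be nonminimal.
Hence $I_0\subseteq P$.
\end{proof}

\medskip
\subsection{The structure of an abelian extension}
Let $H$, $R$ and $\overline H$ be as in Theorem~\ref{hopf}.
We use Sweedler's notation, and write $S$ for the antipode and $h\mapsto\bar h$ for the quotient map.
By~\cite[Proposition~2.1]{BL}, $\overline H=U(\hh)\rtimes\CC\Gamma$ with $\hh$ finite dimensional and $\Gamma$ finitely generated and nilpotent-by-finite.
Consider the coaction $\lambda(h)=\bar h_1\otimes h_2$, and for $\gamma\in\Gamma$ put
$$H_\gamma=\{h\in H:\lambda(h)=\gamma\otimes h\}.$$

\begin{fact}\label{galois}
$H$ is faithfully flat over $R$, and $R$ is the algebra of left, and of right, $\overline H$-coinvariants.
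Moreover $H$ is an injective $\overline H$-comodule, and $H_\gamma H_\delta=H_{\gamma\delta}$ for all $\gamma,\delta\in\Gamma$.
\end{fact}

Faithful flatness over a commutative Hopf subalgebra is~\cite[Proposition~3.12]{AG}.
By~\cite{Tak}, it makes $H$ a faithfully flat $\overline H$-Galois extension of $R$.
Injectivity is then~\cite[Theorem~I]{Sch}, and the last assertion is the monoidality of the cotensor functor of such an extension~\cite[$\S$2.5]{Scha}.

By faithful flatness $R$ is noetherian, so it is affine by~\cite{Mol}.
Thus $R=\OO(G)$ for an affine algebraic group $G$, possibly disconnected.
As $R$ is commutative, the adjoint action $h\cdot r=h_1rS(h_2)$ of $H$ on $R$ factors through $\overline H$.
So $\hh$ acts on $G$ by vector fields and $\Gamma$ by automorphisms of the variety.
We have
\begin{equation}\label{commute}
hr=(\bar h_1\cdot r)h_2\qquad(h\in H,\ r\in R).
\end{equation}

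\begin{lemma}\label{type}
There is a finite index normal subgroup of $\Gamma$ such that, for every finite index normal $\Gamma'\leq\Gamma$ contained in it, $H$ is strongly graded by $\Gamma/\Gamma'$ and the identity component $H'$ is of differential type over $R$.
The associated vector fields are the $R$-span of those from $\hh$, and the associated automorphisms are those from $\Gamma'$.
\end{lemma}

\begin{proof}
By injectivity, for $a\in\hh$ there is $x_a\in H$, linear in $a$, with $\lambda(x_a)=a\otimes1+1\otimes x_a$.
By~\eqref{commute}, $[x_a,r]=a\cdot r$ for $r\in R$.
Also $[x_a,x_b]-x_{[a,b]}$ is coinvariant, so lies in $R$.
Hence $L=R+\sum_aRx_a$ satisfies $[L,R]\subseteq R$ and $[L,L]\subseteq L$.

Let $U_n$ be the usual filtration of $U(\hh)$, with a PBW basis $(a^\alpha)$.
Suppose $\lambda(h)\in U_n\otimes H$, and write $\lambda(h)\equiv\sum_{|\alpha|=n}a^\alpha\otimes h_\alpha$ modulo $U_{n-1}\otimes H$.
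By coassociativity each $h_\alpha$ is coinvariant, and subtracting $\sum h_\alpha x^\alpha$ from $h$ lowers $n$.
It follows that $\lambda^{-1}(U_n\otimes H)=L^n$.

The subspaces $H^{(\gamma)}=\lambda^{-1}(U(\hh)\gamma\otimes H)$ grade $H$ by $\Gamma$.
The grading is strong, since $H_\gamma\subseteq H^{(\gamma)}$ and $1\in H_\gamma H_{\gamma^{-1}}$.
We have just seen that $L$ generates $H^{(1)}$.

Each $H_\gamma$ is an invertible $R$-bimodule, and $hr=(\gamma\cdot r)h$ for $h\in H_\gamma$ by~\eqref{commute}.
The classes of the left modules $H_\gamma$ therefore form a $1$-cocycle $\Gamma\to\Pic(G)$.
Since $\Pic(G)$ is finite~\cite[Proposition~4.5]{KKLV}, the cocycle vanishes on a nilpotent normal subgroup of finite index.
Let $\Gamma'$ be contained in this subgroup.
For $\gamma\in\Gamma'$ we have $H_\gamma=Ru_\gamma$, and $u_\gamma$ is a unit because $H_\gamma H_{\gamma^{-1}}=H_{\gamma^{-1}}H_\gamma=R$.
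It normalises $R$, and it normalises $L=\lambda^{-1}(U_1\otimes H)$.
The group $N$ generated by the $u_\gamma$ satisfies $N/(N\cap R^\times)\cong\Gamma'$.
Finally, $L$ and $N$ generate $H'=\bigoplus_{\gamma\in\Gamma'}H^{(\gamma)}$.
\end{proof}

The coproduct constrains the vector fields and automorphisms that can occur.
The formula~\eqref{matched} below is the usual compatibility condition for abelian extensions; compare~\cite{Mas}.
Let $\gg$ be the Lie algebra of right invariant vector fields on $G$, and $G^\circ$ the identity component.

\begin{lemma}\label{double}
The span $\dd$ of $\gg$ and the vector fields from $\hh$ is a Lie algebra.
The group $\Gamma$ acts on $G^\circ$ by group automorphisms, and it normalises both $\dd$ and the action of $G^\circ$ on $G$ by left translations.
\end{lemma}

\begin{proof}
Put $\theta(h)=h_1S(h_3)\otimes\bar h_2$.
As $\overline H$ is cocommutative, the first tensor factor is right coinvariant, so $\theta(h)\in R\otimes\overline H$.
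As $R$ is commutative, $\theta(rh)=\varepsilon(r)\theta(h)$ for $r\in R$.
So $\theta$ induces a coaction $\bar h\mapsto\bar h_{(-1)}\otimes\bar h_{(0)}$ of $R$ on $\overline H$.
Like the adjoint coaction from which it comes, it respects the coalgebra structure.
Thus $\bar h^g=\bar h_{(-1)}(g)\,\bar h_{(0)}$ defines a rational action of $G$ on $\overline H$ by coalgebra automorphisms fixing $1$.
This action preserves the space $\hh$ of primitive elements.
Since group-like elements are linearly independent, $G^\circ$ fixes each $\gamma\in\Gamma$.

For $h\in H$ and $r\in R$ we compute
$$\Delta(h\cdot r)=h_1r_1S(h_3)\otimes\bar h_2\cdot r_2=(\bar h_1\cdot r_1)\,(\bar h_2)_{(-1)}\otimes(\bar h_2)_{(0)}\cdot r_2.$$
Evaluate the first factor at $g\in G$.
Writing $(\ell_gr)(x)=r(gx)$, we obtain
\begin{equation}\label{matched}
\ell_g(\bar h\cdot r)=(\bar h_1\cdot r_1)(g)\;\bar h_2^{\,g}\cdot r_2.
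\end{equation}

For $a\in\hh$ this reads $\ell_g(a\cdot r)=(a\cdot r_1)(g)\,r_2+a^g\cdot\ell_gr$.
The value at $x$ of the first summand is the derivative of $y\mapsto r(yx)$ at $y=g$ in the direction $a(g)$.
So that summand is $\eta(\ell_gr)$, where $\eta\in\gg$ is the right invariant field whose value at $1$ is the left translate of $a(g)$ by $g^{-1}$.
Hence $\ell_g\,a\,\ell_g^{-1}=\eta+a^g\in\dd$.
Thus $\dd$ is stable under left translations, and differentiating gives $[\gg,\dd]\subseteq\dd$.
As $\hh$ acts by a Lie algebra of vector fields, $\dd$ is a Lie algebra.

For $\gamma\in\Gamma$, write $\gamma\cdot r=r\circ T_\gamma$.
Then~\eqref{matched} says that $T_\gamma(gx)=T_\gamma(g)T_\gamma(x)$ for $g\in G^\circ$ and $x\in G$.
So $T_\gamma$ restricts to a group automorphism of $G^\circ$, and it normalises the left translations by $G^\circ$ and hence $\gg$.
It normalises the vector fields from $\hh$ because $\gamma\hh\gamma^{-1}=\hh$ in $\overline H$.
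\end{proof}

\medskip
\subsection{Proof of Theorem~\ref{hopf}}
Take $\Gamma'$ as in Lemma~\ref{type}.
Shrinking it, we may assume that it preserves each component of $G$ and acts trivially on $\Lambda/3\Lambda$, where $\Lambda$ is the character lattice of $G^\circ$.

We claim that $\Gamma'$ acts unipotently on $\Lambda$.
Suppose some $\gamma\in\Gamma'$ has an eigenvalue that is not a root of unity.
By Kronecker's theorem, after replacing $\gamma$ by a power, it has an eigenvalue $\mu$ with $|\mu|\geq2$.
Choose a homomorphism $\nu:\Lambda\to\CC$ with $\nu\circ\gamma=\mu\nu$, and $\chi\in\Lambda$ with $\nu(\chi)\neq0$.
Let $f_0,f_1\in R$ be the trivial character and $\chi$, extended by zero outside $G^\circ$, and let $u=u_\gamma$.
For $\epsilon\in\{0,1\}^n$ we have
$$f_{\epsilon_0}u\,f_{\epsilon_1}u\cdots f_{\epsilon_{n-1}}u=\chi_\epsilon u^n,$$
where $\chi_\epsilon$ is a character extended by zero and $\nu(\chi_\epsilon)=\nu(\chi)\sum_i\epsilon_i\mu^i$.
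As $|\mu|\geq2$, these $2^n$ characters are distinct, and so linearly independent.
Then $H$ has exponential growth, which is a contradiction.
So all eigenvalues are roots of unity.
They equal $1$ by Minkowski's lemma, since the matrices are congruent to the identity modulo $3$.
The claim follows from Kolchin's theorem.

The group $G^\circ$ acts simply transitively on each component of $G$.
By the claim and Lemma~\ref{double}, Theorem~\ref{homogeneous} applies to each component, with the vector fields from $\hh$ and the group $\Gamma'$.
So~($\dagger$) holds for $H'$.
By Theorem~\ref{main}, $H'$ satisfies the Dixmier-Moeglin equivalence, and by Lemma~\ref{finite} so does $H$.
\qed

\medskip
Theorem~\ref{hopf} says nothing about quantised enveloping algebras, which are not abelian extensions.
Some of them, such as the quantum Borel of $\mathfrak{sl}_2$, do have a commutative normal {\em coideal} subalgebra with cocommutative quotient.

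\begin{question}
Does Theorem~\ref{hopf} remain true when $R$ is only assumed to be a commutative normal coideal subalgebra?
\end{question}

In that setting $\Spec R$ need not be a group, and a substitute for Lemma~\ref{double} would be required.

\bigskip

\end{document}
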